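\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round]{natbib}

\newtheorem{pro}{Proposition}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{as}{Assumption}
\newtheorem{pr}{Problem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{\bf Duesenberry's Theory of Consumption over a Finite Horizon: When Is the Risky Share U-Shaped?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choi, Jeon, and Koo showed that an infinitely lived agent who pays a utility cost for changing consumption follows an (s, S) policy, and that her risky share is U-shaped in wealth inside the band. We determine when this shape survives a finite horizon, where no closed form is available. Let $\gamma$ be relative risk aversion, $\delta$ the discount rate, and $r$ the interest rate. The share has a single valley at every date, for all adjustment costs and all Sharpe ratios, if and only if $(1-\gamma)\delta\le r$. This covers every $\gamma\ge1$. When the inequality fails, there are costs, markets, and dates with at least two valleys. A second valley never occurs if $\delta-r\le\theta\sqrt{2r}$, where $\theta$ is the Sharpe ratio, or if the remaining horizon is short or long enough. With a bequest motive of arbitrary strength, the exact condition becomes $\delta\le r$.
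\end{abstract}

\section{Introduction}

\begin{quote}
\dots\ it is harder for a family to reduce its expenditures from a high level than for a family to refrain from making high expenditures in the first place \citep{Duesenberry}.
\end{quote}

\citet{CJK18} turn this observation into a portfolio problem by charging a utility cost for each change in consumption. Their agent leaves consumption alone while wealth stays in a band. Her risky share equals the Merton share at both ends of the band and has exactly one valley in between. Equivalently, her revealed coefficient of relative risk aversion (RCRRA) has exactly one peak. This is their Theorem 3.3, on which their conclusions about risk attitudes and wealth effects rest.

That theorem concerns an agent who lives forever, and its proof uses an explicit solution. With a finite horizon, the band moves with age and its ends are the free boundaries of a parabolic problem. The share is still at most the Merton share, but nothing in this bound prevents it from oscillating. This paper asks whether the U-shape holds at every date. The answer has three parts.

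First, it does whenever
\begin{equation}\label{eq:cond}
(1-\gamma)\delta\le r,
\end{equation}
whatever the horizon, the Sharpe ratio $\theta$, and the adjustment costs. It also does for every $\gamma$ if $\delta-r\le\theta\sqrt{2r}$. One qualification is built into the model. Shortly before the terminal date an increase in consumption may no longer repay its cost, and then only the falling branch of the U remains.

Second, condition \eqref{eq:cond} cannot be weakened. For every triple $(r,\delta,\gamma)$ that violates it, we exhibit costs, Sharpe ratios, and a date at which the share has at least two valleys. So the unrestricted finite-horizon version of the theorem is false, and \eqref{eq:cond} is the exact replacement.

Third, for arbitrary parameters a second valley is confined to intermediate horizons. The U-shape holds at all sufficiently long horizons, even when the infinite-horizon problem is ill posed. We also find the exact condition in the presence of a bequest motive.

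The proof follows the zeros of a solution of a linear parabolic equation. An unwanted zero can enter the band only through the boundary at which consumption is cut. At that boundary we find an identity from which the unknown speed of the boundary cancels. It reduces the question to a quadratic inequality, which we verify by bounding the lower wealth threshold.

\subsection{Literature Review}

The closest work is \citet{CJK18} and its development in \citet{CJK22}, where the preference is interpreted as loss aversion toward changes in consumption. \citet{HJO} extend the model to a mean-reverting risk premium and study the regularity of the thresholds, and \citet{Jeon26} adds comparisons with peers. All of these papers have an infinite horizon. Consumption that may never fall is studied by \citet{Dyb} and, over finite horizons, by \citet{WS} and \citet{JKS}. There the boundary for cuts, which causes the difficulty here, is absent. We know of no earlier theorem on the number of valleys of the risky share with costly cuts and a finite horizon.

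Our construction of the optimal policy uses known tools. The dual problem is a reversible investment problem of the type treated on a finite horizon by \citet{DAF}; see also \citet{DY} for the link with double obstacle problems. We decompose it into switching problems as in \citet{GT}, a device also used by \citet{HJO}. The regularity of the boundaries follows the ideas of \citet{DAS} and \citet{Fr75}. The infinite-horizon form of the portfolio identity \eqref{eq:portfolio} is in Appendix F of \citet{CJK18}. Following the zeros of a parabolic solution is Sturm's method; see \citet{Ang}. What is new is Theorem \ref{thm:main} and Proposition \ref{pro:bequest}, with the boundary identity, the threshold bounds, and the counterexample behind them.

Section \ref{sec:model} sets up the model. Section \ref{sec:solution} solves it and states the main theorem. Section \ref{sec:risk} interprets the theorem and treats bequests, and Section \ref{sec:conclusion} concludes. All proofs are in the appendices.

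\section{Model}\label{sec:model}

There is a bond with interest rate $r$ and a stock with $dS_t/S_t=\mu\,dt+\sigma\,dB_t$, where $\sigma>0$. The filtration is the augmented filtration of the Brownian motion $B$, and $\theta=(\mu-r)/\sigma$. An agent who consumes at rate $c_t$ and holds the amount $\pi_t$ in the stock has wealth
\[
dX_t=[rX_t+(\mu-r)\pi_t-c_t]\,dt+\sigma\pi_t\,dB_t,\qquad X_0=X>0 .
\]
She inherits the consumption rate $c_{0-}=c>0$ and has a horizon $T<\infty$. Let $u(c)=c^{1-\gamma}/(1-\gamma)$, or $u(c)=\log c$ if $\gamma=1$. Her objective is
\begin{equation}\label{eq:U}
U(c_\cdot)=\E\left[\int_0^Te^{-\delta t}u(c_t)\,dt-\int_{[0,T)}e^{-\delta t}\big(\alpha\,du(c_t)^++\beta\,du(c_t)^-\big)\right].
\end{equation}
Here $u(c_\cdot)^\pm$ are the increasing and decreasing variations of $u(c_\cdot)$, including a jump at time $0$.

\begin{as}
$r,\delta,\theta,\gamma>0$, $\;0\le\alpha<1/\delta$, $\;\beta\ge0$, and $\alpha+\beta>0$.
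\end{as}

\begin{dfn}
A plan $(c_\cdot,\pi)$ is admissible if the following hold. Consumption is positive, adapted, right-continuous, and of locally finite variation on $[0,T)$. Both $\E\int_0^T|u(c_t)|\,dt$ and the expected adjustment cost are finite. The portfolio is progressively measurable with $\int_0^T\pi_t^2dt<\infty$ a.s., and $X_t\ge0$ for all $t$.
\end{dfn}

\begin{pr}[Primal problem]
Find $V(X,c)=\sup U(c_\cdot)$ over all admissible plans.
\end{pr}

The variable $s$ denotes the remaining horizon. We write
\[
q=\frac1\gamma,\qquad \Delta=\delta-r,\qquad \vartheta=\frac{\theta^2}{2},\qquad \kappa=1+\delta\beta,\qquad N_\rho(s)=\frac{1-e^{-\rho s}}{\rho}.
\]

\section{Solution Analysis}\label{sec:solution}

\subsection{The Problem Reformulation}

Let $\xi_t=e^{-(r+\vartheta)t-\theta B_t}$. A consumption plan can be financed if and only if $\E\int_0^T\xi_tc_t\,dt\le X$ \citep[Chapter 3]{KS}. For $y>0$ put $y_t=ye^{\delta t}\xi_t$ and
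\[
\mathbf L_y(c_\cdot)=U(c_\cdot)-y\,\E\int_0^T\xi_tc_t\,dt,\qquad J(y,c)=\sup_{c_\cdot}\mathbf L_y(c_\cdot).
\]
We maximize $\mathbf L_y$ by deciding, for each marginal unit of consumption, when it is switched on.

\begin{pr}[Switching problem]\label{pr:switch}
For $i\in\{0,1\}$ find
\[
W_i(s,y)=\sup_\iota\E\left[\int_0^se^{-\delta t}(1-y_t)\iota_t\,dt-\int_{[0,s)}e^{-\delta t}(\alpha\,d\iota_t^++\beta\,d\iota_t^-)\right].
\]
The supremum is over adapted, right-continuous, $\{0,1\}$-valued processes $\iota$ with $\iota_{0-}=i$ and finitely many jumps on compact subsets of $[0,s)$.
\end{pr}

\subsection{Solution: The Switching Problem}

\begin{pro}\label{pro:switch}
There are continuous functions $a:(0,\infty)\to[-\infty,0]$ and $b:(0,\infty)\to(\log\kappa,\infty)$ with the following properties.
\begin{itemize}
\item[(a)] In Problem \ref{pr:switch} it is optimal to switch on when $\log y_t\le a(s-t)$, to switch off when $\log y_t\ge b(s-t)$, and to wait otherwise.
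\item[(b)] $a(s)$ is finite if and only if $N_\delta(s)>\alpha$. Both $a$ and $b$ are $C^1$ where finite.
\item[(c)] $W_i(s,\cdot)$ is convex and $C^1$, and $P_i(s,z):=-\partial_yW_i(s,e^z)$ equals $\E\int_0^s\xi_t\iota_t\,dt$ under the rule in (a). Moreover,
\begin{equation}\label{eq:A}
A(s,z):=P_1(s,z)-P_0(s,z)=\E\int_0^\tau\xi_t\,dt,
\end{equation}
where $y=e^z$ and $\tau=s\wedge\inf\{t:\log y_t\notin(a(s-t),b(s-t))\}$.
\end{itemize}
\end{pro}
\begin{proof}
See Appendix \ref{app:A}.
\end{proof}

Adding up the prices of all marginal units gives the ratio of wealth to consumption,
\begin{equation}\label{eq:X}
\X(s,z)=q\int_{-\infty}^0e^{q\zeta}P_1(s,z+\zeta)\,d\zeta+q\int_0^\infty e^{q\zeta}P_0(s,z+\zeta)\,d\zeta .
\end{equation}
It is strictly decreasing in $z$ (Appendix \ref{app:B}). The two thresholds are
\[
\underline x(s)=\X(s,b(s)),\qquad \bar x(s)=\X(s,a(s)),
\]
where $\bar x(s)=\X(s,-\infty)=N_r(s)$ if $a(s)=-\infty$.

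\subsection{Optimal Strategies}

\begin{thm}\label{thm:policy}
If $N_\delta(T)\le\alpha$ and $X\ge cN_r(T)$, it is optimal to keep consumption at $c$. In all other cases the following hold.
\begin{itemize}
\item[(a)] There is a unique $y^*>0$ with $X=c\,\X(T,\log(y^*c^\gamma))$, and
\[
V(X,c)=\min_{y>0}\big(J(y,c)+yX\big)=J(y^*,c)+y^*X .
\]
\item[(b)] The optimal consumption $c^*$ is unique. It moves just enough to keep $Z_t^*=\log y_t^*+\gamma\log c_t^*$ in $[a(T-t),b(T-t)]$, and optimal wealth is $X_t^*=c_t^*\X(T-t,Z_t^*)$. Thus, after a possible initial jump, $c^*$ falls only when $X_t^*/c_t^*=\underline x(T-t)$ and rises only when $X_t^*/c_t^*=\bar x(T-t)$.
\item[(c)] Inside the band the optimal portfolio is
\begin{equation}\label{eq:portfolio}
\pi_t^*=\frac{\mu-r}{\gamma\sigma^2}\big(X_t^*-c_t^*A(T-t,Z_t^*)\big).
\end{equation}
\end{itemize}
\end{thm}
\begin{proof}
See Appendix \ref{app:B}.
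\end{proof}

So the agent sets aside the price of her current consumption until the next threshold is reached, and applies Merton's rule to the remainder. As in \citet{CJK18}, define
\[
\mathrm{RCRRA}=\frac{\mu-r}{\sigma^2}\,\frac{X_t^*}{\pi_t^*}.
\]
At each horizon $s$, this is a function of $X^*/c^*\in(\underline x(s),\bar x(s))$.

\begin{dfn}\label{def:U}
The risky share is \emph{U-shaped at horizon $s$} if one of the following holds.
\begin{itemize}
\item[(i)] $N_\delta(s)>\alpha$, and there is $\hat x\in(\underline x(s),\bar x(s))$ such that RCRRA is strictly increasing to the left of $\hat x$ and strictly decreasing to its right.
\item[(ii)] $N_\delta(s)\le\alpha$, and RCRRA is strictly increasing on the whole band.
\end{itemize}
\end{dfn}

Case (i) is the conclusion of Theorem 3.3 of \citet{CJK18}.\footnote{The statement there interchanges the two directions of monotonicity. We follow its proof and the discussion after it.} Case (ii) is the final phase, in which consumption is never raised again. It does not arise when $\alpha=0$. Here is our main result.

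\begin{thm}\label{thm:main}
\begin{itemize}
\item[(a)] Inside the band, $\mathrm{RCRRA}=\gamma/(1-A/\X)>\gamma$. It tends to $\gamma$ at $\underline x(s)$. At $\bar x(s)$ it tends to $\gamma$ if $N_\delta(s)>\alpha$ and to $\infty$ otherwise.
\item[(b)] If $(1-\gamma)\delta\le r$ or $\delta-r\le\theta\sqrt{2r}$, the risky share is U-shaped at every horizon.
\item[(c)] Suppose $(1-\gamma)\delta>r$ and fix $\alpha\in[0,1/\delta)$. For every sufficiently large $\beta$ there are $s$ with $N_\delta(s)>\alpha$ and $\theta_0>0$ such that, for all $\theta\in(0,\theta_0)$, RCRRA has at least two strict local maxima in the band at horizon $s$.
\item[(d)] For all parameter values, the risky share is U-shaped at all sufficiently short and all sufficiently long horizons.
\end{itemize}
In particular, for given $(r,\delta,\gamma)$, the risky share is U-shaped for all $(\theta,\alpha,\beta,s)$ if and only if $(1-\gamma)\delta\le r$.
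\end{thm}
\begin{proof}
Parts (a), (b), and (d) are proved in Appendix \ref{app:C}, and part (c) in Appendix \ref{app:D}.
\end{proof}

\section{Risk Attitude and Risky Share}\label{sec:risk}

\subsection{The U-shape holds at every age unless the agent is very impatient}

In a riskless market without adjustment costs, consumption declines at the rate $(\delta-r)/\gamma$. Condition \eqref{eq:cond} says that this rate is at most $\delta$. It holds whenever $\gamma\ge1$ or $\delta\le r$. For the values $\delta=0.02$ and $r=0.015$ used by \citet{CJK18}, it reads $\gamma\ge1/4$. All the levels of risk aversion in their calibrations therefore give a U-shaped share at every finite horizon.

\subsection{A second valley appears when wealth suffices to avoid all cuts}

The following intuition is made precise in Appendix \ref{app:D}. Consider an impatient agent in an almost riskless market. She plans to keep consumption constant for a while and then to reduce it gradually. She stops reducing it some time $s^*$ before the end, because later cuts do not repay their cost.

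As wealth rises, the first cut is postponed. When it reaches the date $T-s^*$, it is dropped altogether. The amount $cA$ set aside in \eqref{eq:portfolio} then jumps by the price of the last $s^*$ years of consumption. If \eqref{eq:cond} fails, the risky share can already have passed a valley and be rising at that point. The jump produces a second valley.

\subsection{With a bequest motive the dividing line is $\delta=r$}

Add $\epsilon^\gamma e^{-\delta T}\E[u(X_T)]$ to \eqref{eq:U}, where $\epsilon>0$, and require $u(X_T)$ to be integrable. The agent is now never satiated, and $\bar x(s)=\infty$ when $N_\delta(s)\le\alpha$. In this subsection, U-shaped means that RCRRA strictly rises and then strictly falls on the band, whether or not $N_\delta(s)>\alpha$.

\begin{pro}\label{pro:bequest}
With a bequest motive, the risky share is U-shaped at every horizon if $\delta-r\le\theta\sqrt{2r}$. For given $(r,\delta,\gamma)$, it is U-shaped for all $(\theta,\alpha,\beta,\epsilon,s)$ if and only if $\delta\le r$.
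\end{pro}
\begin{proof}
See Appendix \ref{app:E}.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The U-shaped risky share does not depend on an infinite life. It holds at every age and for every Sharpe ratio exactly when $(1-\gamma)\delta\le r$. Two questions remain open for agents who violate this condition. We have not found the exact set of Sharpe ratios for which a second valley occurs: it contains an interval $(0,\theta_0)$ and lies below $(\delta-r)/\sqrt{2r}$. Nor do we know whether there can be more than two valleys.

\clearpage
\begin{center}{\bf\Large Appendix}\end{center}
\appendix

\section{Proof of Proposition \ref{pro:switch}}\label{app:A}

Let $Z_t=z+(\Delta-\vartheta)t-\theta B_t$, so that $y_t=e^{Z_t}$ when $y=e^z$. Put
\[
\cL=\partial_s-\vartheta\partial_{zz}-(\Delta-\vartheta)\partial_z+\delta,\qquad
\cM=\partial_s-\vartheta\partial_{zz}-(\Delta+\vartheta)\partial_z+r .
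\]
Then $\cL(e^zf)=e^z\cM f$. The letter $C$ denotes a positive constant that may change from line to line. Consider the double obstacle problem
\begin{equation}\label{eq:VI}
\begin{gathered}
-\beta\le H\le\alpha,\qquad H(0,\cdot)=0,\\
\cL H\ge1-e^z\ \text{ on }\{H<\alpha\},\qquad \cL H\le1-e^z\ \text{ on }\{H>-\beta\}.
\end{gathered}
\end{equation}
We use two classical facts (\citealp[Chapter 3]{BL}; \citealp[Chapter 16]{Fr76}). First, \eqref{eq:VI} has a unique solution that lies in $W^{2,1}_{p,\mathrm{loc}}([0,\infty)\times\R)$ for all $p<\infty$. In particular, $H$ and $H_z$ are continuous. Second, $H$ is the value of a stopping game:
\begin{equation}\label{eq:game}
H(s,z)=\inf_{\tau_1\le s}\sup_{\tau_2\le s}\E\left[\int_0^{\tau}e^{-\delta t}(1-e^{Z_t})\,dt+e^{-\delta\tau}\big(\alpha\ind_{\{\tau_1<\tau_2\}}-\beta\ind_{\{\tau_2\le\tau_1,\,\tau_2<s\}}\big)\right],
\end{equation}
where $\tau=\tau_1\wedge\tau_2$.

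An \emph{upper barrier} is a function $\psi\ge-\beta$ with $\cL\psi\ge1-e^z$ that dominates $H$ on the parabolic boundary of a rectangle or strip. The maximum principle on $\{H>\psi\}$ gives $H\le\psi$. Lower barriers $\psi\le\alpha$ are defined symmetrically.

\medskip\noindent{\bf (Step 1) Elementary bounds.}
By \eqref{eq:game}, $H$ is nonincreasing in $z$, $H<N_\delta(s)$ for $s>0$, and
\begin{equation}\label{eq:lip}
|H(s,z)-H(s,z')|\le N_r(s)\,|e^z-e^{z'}|,\qquad H(s,-\infty)=\min\{\alpha,N_\delta(s)\}.
\end{equation}
The last equality uses $\delta\alpha<1$. The barriers $\pm s(1+e^z)$ give $|H|\le s(1+e^z)$. The function $e^{-\delta s}+e^{z-rs}$ is annihilated by $\cL$. Comparing $H(s+h,z)$ with $H(s,z)\pm h(e^{-\delta s}+e^{z-rs})$ therefore gives
\begin{equation}\label{eq:Hs}
|H_s|\le e^{-\delta s}+e^{z-rs}.
\end{equation}

\medskip\noindent{\bf (Step 2) The boundaries are bounded.}
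Let $a(s)=\sup\{z:H=\alpha\}$ and $b(s)=\inf\{z:H=-\beta\}$. By Step 1, $a(s)=-\infty$ if $N_\delta(s)\le\alpha$.

On $[s_0-h,s_0]\times[z_0-1,z_0+1]$, with $0<h\le s_0$, put $\omega=(z-z_0)^2+(s_0-s)/h$. Then $\omega\ge1$ on the parabolic boundary, $\omega(s_0,z_0)=0$, and $|\cL\omega|$ is bounded in terms of $h$. For large $z_0$, the function $-\beta+(\alpha+\beta)\omega$ is an upper barrier, so $b(s_0)\le z_0$. If $N_\delta(s_0-h)\ge\alpha$, then \eqref{eq:lip} gives $\alpha-H\le e^{z_0+1}/r$ on the rectangle. Since $\delta\alpha<1$, the function $\alpha-e^{z_0+1}\omega/r$ is a lower barrier for very negative $z_0$, so $a(s_0)\ge z_0$.

These choices of $z_0$ do not depend on $s_0$. Hence $b$ is bounded above on every $[h,\infty)$, and $a$ is bounded below on every closed half-line on which $N_\delta>\alpha$.

\medskip\noindent{\bf (Step 3) The boundaries are locally Lipschitz.}
Rescale time in \eqref{eq:game} to $[0,1]$, so that the state is $z+(\Delta-\vartheta)st-\theta\sqrt sB_t$ and the stopping times no longer depend on $s$. Let $G(s,z)$ be the payoff of a fixed pair of stopping times. On a compact rectangle in $(0,\infty)\times\R$,
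\[
|G_s|\le C\,\E\int_0^\tau e^{C|B_t|}dt,\qquad -G_z\ge C^{-1}\E[\tau\wedge\varrho],\qquad \varrho=\inf\{t:|B_t|=1\}.
\]
By the strong Markov property, the first expectation is at most $C\,\E[\tau\wedge\varrho]+C\,\mathbb P(\varrho<\tau)$. Also $\mathbb P(\varrho<\tau)\le\E B^2_{\tau\wedge\varrho}=\E[\tau\wedge\varrho]$. Thus $|G_s|\le-CG_z$, with $C$ independent of the stopping times.

Taking $\inf\sup$ shows that, on the rectangle, $H(s',z')\le H(s,z)$ whenever $z'-z\ge C|s'-s|$. It follows that
\begin{equation}\label{eq:cone}
|H_s|\le C|H_z|\quad\text{locally}.
\end{equation}
Now \eqref{eq:VI} requires $e^z\le1-\delta\alpha$ a.e.\ on $\{H=\alpha\}$ and $e^z\ge\kappa$ a.e.\ on $\{H=-\beta\}$. By the monotonicity just proved, every contact point is a limit of interior points of its contact set. Hence $e^a\le1-\delta\alpha$ and $e^b\ge\kappa$. Together with Step 2, the same monotonicity shows that $a$ and $b$ are locally Lipschitz where finite. If $\alpha>0$, then $a(s)\to-\infty$ as $N_\delta(s)\downarrow\alpha$, because $\{H=\alpha\}$ is closed. We write $\cC=\{(s,z):s>0,\ a(s)<z<b(s)\}$.

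\medskip\noindent{\bf (Step 4) Smoothness up to the boundaries.}
Define $A=-e^{-z}H_z$; Step 6 identifies it with \eqref{eq:A}. It is continuous, lies in $[0,N_r(s)]$, and vanishes outside $\cC$. In $\cC$ we have $\cM A=1$ and $\cL H_s=0$. The first equation rules out an interior zero of $A$, so $A>0$ in $\cC$. By \eqref{eq:cone}, $H_s$ also tends to zero at the free boundaries.

Let $\psi$ be $a$ or $b$, and use $z-\psi(s)$ as the space variable. The two equations acquire the bounded drift $\psi'$, and $A$ and $H_s$ vanish continuously on a flat boundary. By the boundary $L^p$ theory \citep[Chapter VII]{Lieberman}, both functions are in $W^{2,1}_p$ up to that boundary, for all $p<\infty$. Hence $A_z$ and $H_{sz}$ are continuous up to it. So are $A_s=-e^{-z}H_{sz}$ and, by the equation, $A_{zz}$.

Hopf's lemma gives $A_z>0$ on $z=a$ and $A_z<0$ on $z=b$. Differentiating $A(s,\psi(s))=0$ gives $\psi'=-A_s/A_z$, so $\psi$ is $C^1$. At $z=b$ the equation for $H$ reads $\vartheta H_{zz}=e^b-\kappa$, that is,
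\begin{equation}\label{eq:Azb}
\vartheta A_z(s,b(s))=-(1-\kappa e^{-b(s)}).
\end{equation}
In particular $b>\log\kappa$. Finally, the equation for $H$, with \eqref{eq:lip} and \eqref{eq:Hs}, gives
\begin{equation}\label{eq:Azgrowth}
|A_z|\le C(1+e^{-z})\quad\text{in }\cC .
\end{equation}

\medskip\noindent{\bf (Step 5) Behavior as $s\downarrow0$.}
If $\beta>0$, the bound $|H|\le s(1+e^z)$ gives $b(s)\to\infty$. Suppose $\beta=0$ and $z_0>0$. Then $\varepsilon(z-z_0)^2$ is an upper barrier on $[0,s_0]\times[z_0/2,3z_0/2]$ if first $\varepsilon$ and then $s_0$ are taken small. So $b(s)\to0$. Symmetrically, $a(s)\to0$ if $\alpha=0$, while $a(s)=-\infty$ for small $s$ if $\alpha>0$.

Thus $(a(s),b(s))$ tends to an open interval $I_0$. Near each point of $\{0\}\times I_0$, $A$ solves $\cM A=1$ with zero initial values. Therefore $A_z\to0$ at these points.

\medskip\noindent{\bf (Step 6) Verification.}
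Define
\[
\hat W_0(s,z)=\E\int_0^se^{-\delta t}(1-\delta\alpha-e^{Z_t})\ind_{\{Z_t\le a(s-t)\}}\,dt,\qquad \hat W_1=\hat W_0+H .
\]
These functions are bounded, lie in $W^{2,1}_{p,\mathrm{loc}}$, and vanish at $s=0$. Almost everywhere,
\begin{equation}\label{eq:LW}
\cL\hat W_0=(1-\delta\alpha-e^z)\ind_{\{z\le a\}}\ge0,\qquad
\cL\hat W_1=1-e^z+(e^z-\kappa)\ind_{\{z\ge b\}}\ge1-e^z .
\end{equation}
Also $\hat W_0\ge\hat W_1-\alpha$, with equality for $z\le a$, and $\hat W_1\ge\hat W_0-\beta$, with equality for $z\ge b$.

Apply It\^o's formula for $W^{2,1}_p$ functions between the jumps of $\iota$. The sum of $e^{-\delta t}\hat W_{\iota_t}(s-t,Z_t)$ and the payoff accumulated up to $t$ is a local supermartingale. It is a local martingale if $\iota$ is on only where $Z\le b$, is off only where $Z\ge a$, and switches only in the respective contact sets. The rule in (a) has these properties. It switches finitely often on compact subsets of $[0,s)$, because $a<b$ are continuous. Localize and let $t\uparrow s$, using monotone convergence for the costs. This shows that $W_i(s,e^z)=\hat W_i(s,z)$ and that every such $\iota$ is optimal.

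As a supremum of affine functions, $W_i(s,\cdot)$ is convex. It is $C^1$, so its derivative is the slope $-\E\int_0^s\xi_t\iota_t\,dt$ of an optimal affine function. The rules started from $1$ and from $0$ differ by one before $\tau$ and agree afterwards, which gives \eqref{eq:A}. \qed

\section{Proof of Theorem \ref{thm:policy}}\label{app:B}

\noindent{\bf (Step 1) Properties of $\X$.}
Each $P_i$ is nonincreasing in $z$ and lies in $[0,N_r(s)]$. Let $\mathbb Q$ be the risk-neutral measure. Since $a\le0\le b$,
\begin{equation}\label{eq:tail}
P_0\le N_r(s)\,\mathbb Q\Big(\min_{t\le s}Z_t\le0\Big),\qquad
N_r(s)-P_1\le N_r(s)\,\mathbb Q\Big(\max_{t\le s}Z_t\ge0\Big).
\end{equation}
So $P_0$ has a Gaussian tail as $z\to\infty$, and $P_1(s,-\infty)=N_r(s)$. In particular, \eqref{eq:X} converges, and for bounded $s$,
\begin{equation}\label{eq:Xgrowth}
0<\X\le CN_r(s)(1+e^{-qz}).
\end{equation}
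The optimal rule is off for a positive time with positive probability, so $P_1<N_r(s)$. The first term of \eqref{eq:X} therefore exceeds $P_1(s,z)$, and $\X>P_1\ge A$.

By \eqref{eq:LW}, $\cM P_1=1$ on $\{z<b\}$ and $\cM P_0=0$ on $\{z>a\}$. For $(s,z)\in\cC$, the two integrals in \eqref{eq:X} evaluate $P_1$ and $P_0$ only in these sets. Hence $\cM\X=1$ in $\cC$ in the sense of distributions, and so classically. Differentiating \eqref{eq:X} in $z$ as well, we obtain
\begin{equation}\label{eq:Xeq}
\X_z=q(A-\X)<0\ \text{ everywhere},\qquad \cM\X=1\ \text{ in }\cC .
\end{equation}
Outside the band, $\X$ is a multiple of $e^{-qz}$. If $a(s)=-\infty$, then $P_0(s,\cdot)=0$. So $\X(s,\cdot)$ maps $\R$ onto $(0,\infty)$ if $N_\delta(s)>\alpha$, and onto $(0,N_r(s))$ otherwise. This gives the existence and uniqueness of $y^*$.

\medskip\noindent{\bf (Step 2) The dual problem.}
For a plan $c_\cdot$ of finite price and a level $\ell>0$, put $\iota_t^\ell=\ind_{\{c_t>\ell\}}$ and $i^\ell=\ind_{\{c>\ell\}}$. Let $\mathcal G_\ell$ be the objective of Problem \ref{pr:switch} with horizon $T$, initial state $i^\ell$, and $y\ell^\gamma$ in place of $y$. We have
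\[
u(c_t)-u(c)-y_t(c_t-c)=\int_0^\infty u'(\ell)(1-y_t\ell^\gamma)(\iota_t^\ell-i^\ell)\,d\ell .
\]
By the coarea formula, $du(c_t)^\pm=\int_0^\infty u'(\ell)\,d(\iota_t^\ell)^\pm d\ell$, and $\iota^\ell$ is a switching strategy for a.e.\ $\ell$. Writing $c$ also for the constant plan, Fubini's theorem gives
\begin{equation}\label{eq:layer}
\mathbf L_y(c_\cdot)-\mathbf L_y(c)=\int_0^\infty u'(\ell)\big[\mathcal G_\ell(\iota^\ell)-\mathcal G_\ell(i^\ell)\big]d\ell .
\end{equation}

Let $L_t=(e^{a(T-t)}/y_t)^q$ and $R_t=(e^{b(T-t)}/y_t)^q$. These are continuous on $[0,T)$, and $L_t\le y_t^{-q}<R_t$. Let $c^y$ start from the projection of $c$ onto $[L_0,R_0]$, and let it move only as needed to stay in $[L_t,R_t]$. It is obtained by alternating running maxima of $L$ and running minima of $R$. It lies between $c\wedge\min_ty_t^{-q}$ and $c\vee\max_ty_t^{-q}$, so it has finite moments of all positive and negative orders.

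The process $\ind_{\{c_t^y>\ell\}}$ is on only when $\ell<R_t$ and off only when $\ell\ge L_t$. It switches on only when $\ell\le L_t$ and off only when $\ell\ge R_t$. By Step 6 of Appendix \ref{app:A}, it maximizes $\mathcal G_\ell$ for a.e.\ $\ell$. The right side of \eqref{eq:layer} is then nonnegative for $c^y$, so the expected adjustment cost of $c^y$ is finite. Moreover, \eqref{eq:layer} shows that $c^y$ maximizes $\mathbf L_y$. It is the only maximizer, because $\mathbf L_y$ is strictly concave in the process $u(c_\cdot)$.

\medskip\noindent{\bf (Step 3) The primal problem.}
Since $c_t^y=\int_0^\infty\ind_{\{c_t^y>\ell\}}d\ell$, Proposition \ref{pro:switch}(c) and the substitution $\ell=ce^{q\zeta}$ give
\[
\E\int_0^T\xi_tc_t^y\,dt=\int_0^\infty P_{i^\ell}\big(T,\log(y\ell^\gamma)\big)\,d\ell=c\,\X\big(T,\log(yc^\gamma)\big).
\]
Every admissible plan satisfies $U(c_\cdot)\le J(y,c)+yX$. Equality holds for $y=y^*$ and $c^*=c^{y^*}$. This proves (a) and the uniqueness of $c^*$.

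By the Markov property, the wealth that finances $c^*$ is $c_t^*\X(T-t,Z_t^*)$. Inside the band $c^*$ is locally constant, so It\^o's formula gives $\sigma\pi_t^*=-\theta c_t^*\X_z$. With \eqref{eq:Xeq}, this is \eqref{eq:portfolio}.

Finally, suppose $N_\delta(T)\le\alpha$. Then never switching is optimal in Problem \ref{pr:switch} with $y=0$. By \eqref{eq:layer}, the constant plan maximizes $U$ without any budget constraint. It is affordable if $X\ge cN_r(T)$. \qed

\section{Proof of Theorem \ref{thm:main}(a), (b), and (d)}\label{app:C}

Put $\phi=A/\X$, which lies in $(0,1)$ on $\cC$. By \eqref{eq:portfolio}, $\mathrm{RCRRA}=\gamma/(1-\phi)$. At a finite boundary $\phi=0$. If $a(s)=-\infty$, then $A$ and $\X$ both tend to $N_r(s)$ as $z\to-\infty$, so $\phi\to1$. This proves (a).

Solutions of $\cM f=1$ are real analytic in $z$. Hence $\phi(s,\cdot)$ is analytic and nonconstant on the band. Recall also that $\X$ is strictly decreasing in $z$. In view of the limits just found, the share is U-shaped at $s$ as soon as $\phi(s,\cdot)$ is quasi-concave, that is, as soon as all its superlevel sets are intervals.

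For the rest of this appendix we measure time in units of $1/\vartheta$. This divides $r$ and $\delta$ by $\vartheta$, and it multiplies $\alpha,\beta,s,H,W_i,A,\X$ by $\vartheta$. We may therefore assume $\vartheta=1$. With $m=\Delta+1$, we then have $\cM=\partial_s-\partial_{zz}-m\partial_z+r$, and the two conditions in (b) become
\begin{equation}\label{eq:two}
q\Delta\le\delta\qquad\text{and}\qquad\Delta\le2\sqrt r .
\end{equation}

Define
\[
x(s)=\underline x(s),\qquad g(s)=1-\kappa e^{-b(s)}\in(0,1),\qquad w(s)=\frac{1-g(s)}{g(s)}>0 .
\]
By \eqref{eq:Xeq} and Step 4 of Appendix \ref{app:A}, the derivatives $\X_z,\X_{zz},\X_s$ are continuous up to the boundary, so $x$ is $C^1$. At $z=b(s)$ we have $A=0$, $A_z=-g$ by \eqref{eq:Azb}, and $A_s=b'g$. The equations for $A$ and $\X$ then give, at $z=b(s)$,
\begin{equation}\label{eq:bdry}
A_{zz}=(m+b')g-1,\qquad \X_z=-qx,\qquad \X_{zz}=q(qx-g).
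\end{equation}
Since $x'=\X_s+b'\X_z$, we also have
\begin{equation}\label{eq:ode}
g'=(1-g)b',\qquad x'=q(qx-g)-q(m+b')x-rx+1 .
\end{equation}

\subsection*{A criterion at the boundary}

\begin{lem}\label{lem:criterion}
Suppose that, for every $s\in(0,s_0]$,
\begin{equation}\label{eq:star}
g(s)<qx(s)\quad\Longrightarrow\quad w(s)^2-\Delta w(s)+r\ge0 .
\end{equation}
Then $\phi(s_0,\cdot)$ is quasi-concave.
\end{lem}

\begin{proof}
Fix $\lambda\in(0,1)$ and put
\[
F=-(A-\lambda\X)_z,\qquad F^b(s)=F(s,b(s))=g-\lambda qx .
\]
Then $\cM F=0$ in $\cC$, and $F$ is continuous up to both boundaries. On $z=a$ we have $F<0$, since $A_z>0$ and $\X_z<0$ there. By \eqref{eq:Azgrowth} and \eqref{eq:Xgrowth}, $F$ grows at most exponentially in $z$. By Step 5 of Appendix \ref{app:A} and \eqref{eq:Xgrowth}, $F\to0$ at every point of $\{0\}\times I_0$.

\medskip\noindent{\bf (Step 1) The boundary identity.}
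Suppose $F^b(s)=0$, so that $\lambda qx=g$. Put $k=q(1-\lambda)>0$. Then $\lambda q(qx-g)=kg$, and \eqref{eq:bdry} gives
\begin{equation}\label{eq:Fz}
F_z(s,b)=1+kg-(m+b')g .
\end{equation}
By \eqref{eq:ode} and $\lambda q=q-k$,
\begin{align*}
(F^b)'&=(1-g)b'-\big[qkg-q(m+b')g-rg+q-k\big]\\
&=(1-g)b'+rg+k-qF_z(s,b).
\end{align*}
Solving \eqref{eq:Fz} for $b'$ gives $b'=w-\Delta+k-F_z/g$. Substituting this and using $1-g=gw$, we obtain
\begin{equation}\label{eq:key}
(F^b)'(s)+(q+w)\,F_z(s,b(s))=g\,(w^2-\Delta w+r)+k(2-g).
\end{equation}
Here $g=\lambda qx<qx$. So for $s\le s_0$, the right side is strictly positive by \eqref{eq:star}.

\medskip\noindent{\bf (Step 2) If $F(s_0,z_1)>0$, then $F(s_0,\cdot)\ge0$ on $[z_1,b(s_0)]$.}
Let $\tilde Z_t=z_1+mt+\sqrt2B_t$, and let $\tau\le s_0$ be the exit time of $(s_0-t,\tilde Z_t)$ from $\cC$. The process $e^{-rt}F(s_0-t,\tilde Z_t)$, stopped at $\tau$, is a continuous uniformly integrable martingale. On $\{\tau=s_0\}$ we have $\tilde Z_{s_0}\in I_0$ a.s., so its final value is zero there.

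The martingale starts from a positive value. By optional stopping, it stays strictly positive on all of $[0,\tau]$ with positive probability. Such a path can end neither at $s=0$ nor on $z=a$. One such path therefore provides $s_1\in(0,s_0)$ and a continuous curve $\chi$ on $[s_1,s_0]$ with
\[
\chi(s_1)=b(s_1),\qquad \chi(s_0)=z_1,\qquad a<\chi<b\ \text{ on }(s_1,s_0],\qquad F(s,\chi(s))>0\ \text{ on }[s_1,s_0].
\]
In particular, $F^b(s_1)>0$.

Suppose $F^b$ has a first zero $s_2\in(s_1,s_0]$. Then $(F^b)'(s_2)\le0$. The maximum principle gives $F\ge0$ on the compact region $\{s_1\le s\le s_2,\ \chi(s)\le z\le b(s)\}$. Hence $F_z(s_2,b(s_2))\le0$ as well, and this contradicts \eqref{eq:key}.

So $F^b>0$ on $[s_1,s_0]$. The maximum principle on the same region, now up to $s_0$, proves the claim.

\medskip\noindent{\bf (Step 3) Conclusion.}
By Step 2, $(A-\lambda\X)(s_0,\cdot)$ is first nondecreasing and then nonincreasing on the band, where either part may be empty. So $\{\phi(s_0,\cdot)>\lambda\}$ is an interval for every $\lambda\in(0,1)$.
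\end{proof}

\subsection*{Proof of (b)}

We show that \eqref{eq:star} holds for all $s$. Suppose it fails at some $s$, so that
\begin{equation}\label{eq:bad}
g<qx\qquad\text{and}\qquad w^2-\Delta w+r<0 .
\end{equation}
Then $0<w<\Delta$ and $\Delta^2>4r$. This contradicts the second condition in \eqref{eq:two}. It remains to reach a contradiction under the first, which can be written $(q-1)\Delta\le r$.

Since $P_0=P_1$ on $\{z\ge b\}$, formula \eqref{eq:X} gives
\begin{equation}\label{eq:Y}
Y(s):=e^{qb(s)}x(s)=-q\int_0^\infty y^{q-1}\partial_yW_1(s,y)\,dy .
\end{equation}
Note that $W_1(s,0+)=N_\delta(s)$ and $W_1(s,\infty)=-\beta$.

\medskip\noindent{\bf Case $q\le1$.}
If $q=1$, then $Y=N_\delta(s)+\beta$. If $q<1$, integration by parts gives
\[
Y(s)=q(1-q)\int_0^\infty y^{q-2}\big(N_\delta(s)-W_1(s,y)\big)dy .
\]
The difference $N_\delta(s)-W_1(s,y)$ is the infimum over $\iota$ of $\E\int_0^se^{-\delta t}(1-\iota_t+y_t\iota_t)\,dt$ plus the expected switching cost. All these terms are nonnegative, so the infimum is nondecreasing in $s$. Thus $Y'\ge0$ for every $q\le1$.

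By \eqref{eq:ode},
\[
Y'=e^{qb}(1-qg-Kx),\qquad K=r+qm-q^2 .
\]
Here $K>0$, because $m>1\ge q$. Using $g<qx$, we get $Kg<qKx\le q-q^2g$. Hence $g(r+qm)<q$, so $1/g>m$. This says $w>\Delta$, a contradiction.

\medskip\noindent{\bf Case $q>1$.}
Let $j>0>-j'$ be the roots of $n^2-(\Delta-1)n-\delta=0$, so that $jj'=\delta$. The polynomial equals $-r$ at $n=\Delta$, so $j>\Delta$. Also $q-1\le r/\Delta<\Delta/4<j$.

For $\zeta\le z$, the $\delta$-resolvent density of $Z$ is $e^{-j(z-\zeta)}/(j+j')$. For $y\ge1$, ignoring the switching costs therefore gives
\begin{equation}\label{eq:W0}
W_0(s,y)\le\E\int_0^\infty e^{-\delta t}(1-y_t)^+dt=\frac{y^{-j}}{(j+j')j(j+1)}\le\frac{y^{-j}}{\delta(j+1)} .
\end{equation}
The function $W_1(s,\cdot)+\beta$ is convex. Its value at $0$ is $N_\delta(s)+\beta\le\kappa/\delta$, and it equals $W_0$ for $y\ge e^b$. Since $e^b\ge\kappa\ge1$, convexity and \eqref{eq:W0} give
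\[
W_1(s,e^bv)+\beta\le\frac\kappa\delta\times
\begin{cases}
1-v+\dfrac{v}{j+1},&0\le v\le1,\\[2mm]
\dfrac{v^{-j}}{j+1},&v\ge1 .
\end{cases}
\]
Integrating \eqref{eq:Y} by parts gives $Y=q(q-1)\int_0^\infty y^{q-2}(W_1+\beta)\,dy$. Inserting the bound and using $\kappa e^{-b}=1-g$, we find
\[
x\le\frac{1-g}{\delta}\left[1+\frac{q(q-1)}{j+1}\Big(\frac1q+\frac1{j+1-q}\Big)\right]=\frac{1-g}{\delta}\cdot\frac{j}{j+1-q}.
\]
Now combine this with $g<qx$. Since $\delta/q\ge\Delta$, $(q-1)\Delta\le r$, and $w<\Delta<j$,
\[
w>\frac\delta q\Big(1-\frac{q-1}{j}\Big)\ge\Delta-\frac{(q-1)\Delta}{j}\ge\Delta-\frac rj>\Delta-\frac rw .
\]
Thus $w^2-\Delta w+r>0$, which contradicts \eqref{eq:bad}. \qed

\subsection*{Proof of (d)}

\noindent{\bf Short horizons.}
By Step 5 of Appendix \ref{app:A}, as $s\downarrow0$ we have $w\to0$ if $\beta>0$ and $w\to\infty$ if $\beta=0$. In both cases $w^2-\Delta w+r>0$ for small $s$, and Lemma \ref{lem:criterion} applies.

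\medskip\noindent{\bf Long horizons.}
By \eqref{eq:Xeq}, $(\log\phi)_z=(\log A)_z+q(1-\phi)$. At a critical point of $\phi$ we thus have $(\log\phi)_{zz}=(\log A)_{zz}$. If $A_{zz}<0$ on the band, every critical point is a strict local maximum, and $\phi$ is quasi-concave. We show that $A_{zz}<0$ for large $s$. Let $\rho=\min\{r,\delta\}$.

For large $s$, the band lies in a fixed bounded interval by Step 2 of Appendix \ref{app:A}. Its width is bounded below, because $\alpha+\beta\le(e^b-e^a)/r$ by \eqref{eq:lip}. Let $\tau$ be as in \eqref{eq:A}. The function $H_s$ solves $\cL H_s=0$ and vanishes on both boundaries. Stopping at $\tau\wedge1$ and using \eqref{eq:Hs},
\[
|H_s|\le Ce^{-\rho s}\,\mathbb P(\tau>1),\qquad\text{while}\qquad
|H_z|=\E\int_0^\tau e^{-\delta t+Z_t}dt\ge C^{-1}\mathbb P(\tau>1).
\]
Hence $|H_s|\le Ce^{-\rho s}|H_z|$ in the band. Divide by the distance to a boundary and pass to the limit. This gives $|A_s|\le Ce^{-\rho s}|A_z|$ on both boundaries, where $A_z$ is bounded by \eqref{eq:Azgrowth}. Since $\cM A_s=0$ and $\cM e^{-\rho s}\ge0$, the maximum principle yields $|A_s|\le Ce^{-\rho s}$ throughout the band.

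So $A(s,\cdot)$ solves $A_{zz}+mA_z-rA+1=O(e^{-\rho s})$ with zero boundary values. It is therefore within $O(e^{-\rho s})$, in $C^2$, of the solution $\bar A$ with zero right side on the same interval. We have
\[
\bar A=\frac1r-k_1e^{n_1z}-k_2e^{n_2z},\qquad n_2<0<n_1 .
\]
The sum $k_1e^{n_1z}+k_2e^{n_2z}$ equals $1/r$ at both endpoints, so Rolle's theorem forces $k_1,k_2>0$. Thus $\bar A''<0$. This holds uniformly, because the endpoints range over a compact family of nondegenerate intervals. Hence $A_{zz}<0$ for large $s$. \qed

\medskip
When $T=\infty$, the function $A$ is exactly of the form $\bar A$. The first paragraph of this argument then gives Theorem 3.3 of \citet{CJK18} directly.

\section{Proof of Theorem \ref{thm:main}(c)}\label{app:D}

We return to the original unit of time. The hypothesis is $q\Delta>\delta$. Choose $h>0$ with $N_\delta(h)>\alpha$ and $q\Delta(1-e^{-rh})>\delta$. Since $\beta/\kappa\to1/\delta$ as $\beta\to\infty$, every large $\beta$ satisfies
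\begin{equation}\label{eq:choice}
\kappa>e^{\Delta h},\qquad q\Delta(1-e^{-rh})\,\frac\beta\kappa>1 .
\end{equation}
The function $\kappa N_r(t)-N_\delta(t)-\beta$ increases from $-\beta$ to $\kappa(1/r-1/\delta)>0$. Let $s^*$ be its zero, and note that $N_r(s^*)>\beta/\kappa$. We take $s=h+s^*$.

\medskip\noindent{\bf (Step 1) The switching problem at $\theta=0$.}
Mark the objects at $\theta=0$ with a superscript $0$. Now $y_t=ye^{\Delta t}$ is increasing. For $y\ge1$ the running payoff is never positive, so $W_0^0(s,y)=0$.

Suppose the unit starts on, and take any strategy. Let $t_1$ be the first time at which $y_t\ge1$, and let $\tau$ be the first time from $t_1$ onward at which the strategy is off, with $\tau=s$ if there is none. The strategy $\ind_{[0,\tau)}$ has at least the same running payoff and at most the same discounted cost. Hence $W_1^0$ is the larger of
\[
N_\delta(s)-yN_r(s)\qquad\text{and}\qquad\max_{0\le\tau\le s}\big\{N_\delta(\tau)-yN_r(\tau)-\beta e^{-\delta\tau}\big\}.
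\]
The expression in braces has derivative $e^{-\delta\tau}(\kappa-ye^{\Delta\tau})$ in $\tau$. Write $y=e^z=\kappa e^{-\Delta v}$. The maximizer is then the projection of $v$ onto $[0,s]$.

The first expression minus the second is nondecreasing in $v$, and strictly so for $v<s$. At $v=h$ it equals $e^{-\delta h}[N_\delta(s^*)-\kappa N_r(s^*)+\beta]=0$. Therefore
\[
P_1^0=N_r(v)\ \text{ for }0<v<h,\qquad P_1^0=N_r(s)\ \text{ for }v>h .
\]

\medskip\noindent{\bf (Step 2) The function $\phi^0$ is not quasi-concave.}
By \eqref{eq:choice}, $z>0$ for $v$ near $h$. There $A^0=P_1^0$, and only the first integral in \eqref{eq:X} contributes to $\X^0$. So $\X^0$ is continuous and equals $N_r(s)$ for $v\ge h$. For $v<h$ it satisfies $\partial_v\X^0=q\Delta(\X^0-A^0)$.

Consequently $\phi^0=1$ just to the right of $h$, while $\phi^0(h-)=N_r(h)/N_r(s)<1$. Since $N_r(s)-N_r(h)=e^{-rh}N_r(s^*)$,
\begin{equation}\label{eq:slope}
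\lim_{v\uparrow h}\partial_v\log\phi^0=\frac{e^{-rh}}{N_r(h)}-q\Delta\big(1-\phi^0(h-)\big)
=\frac{e^{-rh}}{N_r(h)}\left[1-q\Delta N_r(s^*)\frac{N_r(h)}{N_r(s)}\right].
\end{equation}
This is negative by \eqref{eq:choice}, because $N_r(s^*)>\beta/\kappa$ and $N_r(h)/N_r(s)>1-e^{-rh}$. Thus $\phi^0$ is decreasing just to the left of $h$ and jumps upward at $h$. We can therefore choose $v_1<v_2<h<v_3$ close to $h$ with
\begin{equation}\label{eq:three}
0<\phi^0(v_2)<\min\{\phi^0(v_1),\phi^0(v_3)\}.
\end{equation}

\medskip\noindent{\bf (Step 3) Small positive $\theta$.}
The objectives of Problem \ref{pr:switch} at $\theta$ and at $0$ differ by at most $y\int_0^s\E|\xi_t-e^{-rt}|\,dt$, uniformly in $\iota$. Hence $W_i\to W_i^0$ as $\theta\downarrow0$. By convexity, $P_i\to P_i^0$ wherever $W_i^0$ is differentiable.

The Gaussian bound in \eqref{eq:tail} is uniform for $\theta\le1$. Dominated convergence in \eqref{eq:X} then gives $\X\to\X^0$. So $\phi\to\phi^0$ at $v_1,v_2,v_3$, and \eqref{eq:three} holds for $\phi$ when $\theta$ is small.

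The three points lie in the band, because $\phi>0$ at each of them. Since $N_\delta(s)>\alpha$, $\phi$ vanishes at both ends of the band. It therefore has a local maximum on each side of $v_2$. These maxima are strict by analyticity. \qed

\section{Proof of Proposition \ref{pro:bequest}}\label{app:E}

The Lagrangian gains the term $e^{-\delta T}\E[\epsilon^\gamma u(X_T)-y_TX_T]$. It is maximized by $X_T=\epsilon y_T^{-q}$ and does not interact with consumption. Adding the price of this bequest, we see that Theorem \ref{thm:policy}(a)--(c) holds for all $X>0$ with $\X$ replaced by
\[
\X+\epsilon e^{-Ks-qz},\qquad K=r+q\Delta+q(1-q)\vartheta .
\]
The added term is annihilated by $\cM$ and by $\partial_z+q$. So \eqref{eq:Xeq}, \eqref{eq:bdry}, \eqref{eq:ode}, and \eqref{eq:key} are unchanged.

In Lemma \ref{lem:criterion}, $F$ now has a negative limit on $\{0\}\times I_0$. A path on which $F$ stays positive still cannot end there, so the lemma remains valid. If $\delta-r\le\theta\sqrt{2r}$, then \eqref{eq:star} holds trivially and $\phi$ is quasi-concave. Moreover, $\phi$ now tends to zero at both ends of the band, also when $a=-\infty$. Hence the share is U-shaped. This applies to every $\theta$ if $\delta\le r$.

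Conversely, let $\Delta>0$. Choose $h$ with $N_\delta(h)>\alpha$ and $e^{-rh}/N_r(h)<q\Delta/2$. Then choose $\beta$ with $\kappa>e^{\Delta h}$, and define $s^*$ and $s$ as in Appendix \ref{app:D}. Finally, take $\epsilon$ so large that $\phi^0(h-)<1/2$. The first equality in \eqref{eq:slope} still holds, and its right side is negative. Also $\phi^0$ still jumps upward at $h$. This gives \eqref{eq:three}, and Step 3 of Appendix \ref{app:D} gives two local maxima for all small $\theta$. \qed

\end{document}
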